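\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newcommand{\val}{\operatorname{val}}
\newenvironment{pf}{\noindent\textsc{Proof. }}{\hfill$\Box$\medskip}

\begin{document}

\title{\textsc{Payoff Control in Stochastic Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for autocratic and zero-determinant strategies in finite undiscounted stochastic games. The key result is that if any strategy keeps a player's expected cumulative loss bounded, from every state and at every horizon, then a stationary strategy does. It follows that a linear relation between payoffs can be enforced with bounded error if and only if two potentials exist, and that one bit of memory then suffices. A memory-one zero-determinant strategy exists if and only if the potentials are supported by pure actions that differ in every state. Deciding this is NP-complete. We also show that a player in a zero-sum stochastic game has a stationary optimal strategy if and only if some strategy guarantees her the value with error $O(1/T)$. An error of $O(\log\log T/T)$ is not enough.\\

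\noindent\textbf{JEL-Classifications: } C72, C73.
\end{abstract}

\thispagestyle{empty}
\newpage\setcounter{page}{1}

\begin{quote}
\textit{``Neither a borrower nor a lender be.'' William Shakespeare}
\end{quote}

\section{Introduction}

Press and Dyson (2012) discovered that a player in the repeated prisoner's dilemma can impose a linear relation on the two long-run payoffs, whatever her opponent does. With such a \emph{zero-determinant} strategy she can fix his payoff, extort him, or make the two payoffs equal. Many interactions, however, change the environment in which they take place. Harvesting depletes a resource, and today's prices affect tomorrow's demand. When can a player impose a given payoff relation in a stochastic game?

The question has two versions. The first concerns zero-determinant strategies proper, which look back one period and satisfy the Press--Dyson identity. Nakamura and Ueda (2026) record their existence in stochastic games as an open problem. The second concerns \emph{autocratic} strategies, which may use any amount of memory and need only keep the expected cumulative deviation from the relation bounded. Ueda (2026) settles this version when transitions are deterministic and strategies are pure. We settle both versions for all finite stochastic games, with random transitions and mixed actions.

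Most of the work goes into a one-sided statement. Call a strategy \emph{pump-proof} if no opponent can drive its expected cumulative payoff arbitrarily far below a benchmark. Our main theorem says that a pump-proof strategy exists if and only if a stationary one does, and it describes the only possible obstruction, which we call a trap. The benchmark may be zero or the value of the game. The first choice leads to the characterization of autocratic strategies. The second characterizes the games in which a player has a stationary optimal strategy.

A small game shows why the theorem is not routine. The player chooses a row and the opponent a column of
\begin{equation}\label{matrix}
\begin{pmatrix}
-1 & 0 & 0\\
0^{*} & -1 & 0\\
0 & 0^{*} & -1
\end{pmatrix}.
\end{equation}
A starred entry leads to an absorbing state in which she picks her own payoff from $\{-1,0,1\}$ in every period. If she weights the rows in proportion to $(1,1/m,1/m^2)$, then $m$ periods of payoff $1$ after absorption make up for her losses in the first two columns. The third column costs her at most $1/m^2$. These costs are summable, so for every \emph{known} horizon she can hold her expected total between $-3$ and $0$. Without knowing the horizon $T$, she can still limit her loss to $O(\log\log T)$. Yet no strategy has a bounded loss. Bounded finite-horizon values therefore do not suffice, and a proof must be able to detect a loss that grows extremely slowly. Ours does so by choosing an extremal strategy together with an extremal initial distribution.

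For repeated games, the existence of zero-determinant strategies was characterized by Ueda (2022), and that of autocratic strategies by Dimou and McAvoy (2025), who show that mixing between two mixed actions suffices. McAvoy et al.\ (2025) extend zero-determinant strategies to stochastic games, and Nakamura and Ueda (2026) determine when they can equalize payoffs in a two-state periodic game. For deterministic play, bounded losses amount to the absence of a losing cycle. Duersch, Oechssler, and Schipper (2012) prove this for imitation, and we adopt their notion of a money pump. Ueda (2026) uses cycles and energy games to obtain potentials, builds finite-state controllers from them, and points out that zero-determinant strategies additionally need distinct actions. The game above has no losing cycle of that kind to which a general mixed strategy could be reduced. Approachability in stochastic games (Milman, 2006) concerns average rather than cumulative errors. The closest result on optimal strategies is due to Flesch, Thuijsman, and Vrieze (1998). They show that a player with an optimal strategy has stationary $\varepsilon$-optimal strategies and a Markov optimal strategy, though not always a stationary optimal one.

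Section~\ref{model} sets up the model. Section~\ref{pump} proves the main theorem and applies it to optimal strategies. Sections~\ref{control} and~\ref{zd} treat autocratic and zero-determinant strategies. Section~\ref{discussion} collects the results and explains their scope.

\section{Model}\label{model}

There is a finite set $S$ of states. In each period the \emph{player} chooses an action $a$ from a finite set $A$ with $|A|\geq2$, and the \emph{opponent} simultaneously chooses $b$ from a finite set $B$. In state $s$ this yields the payoff $g(s,a,b)\in\mathbb{R}$, and the next state is drawn from $q(\cdot\mid s,a,b)$. States and past actions are observed. For $h:S\to\mathbb{R}$ write
\[
Ph(s,a,b)=\sum_{s'}q(s'\mid s,a,b)\,h(s').
\]
We extend $g$, $q$ and $Ph$ linearly to mixed actions $x\in\Delta(A)$.

In applications $g=\alpha_0+\sum_i\alpha_iu_i$, where the $u_i$ are the payoffs of a game with any number of players, and $b$ is the action profile of all other players. Treating them as a single opponent loses nothing, since the largest and smallest expected finite sums are attained by pure strategies.

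A strategy assigns a mixed action to every finite history, from every initial state. It is \emph{stationary} if it depends only on the current state. Given strategies $\sigma$ of the player and $\tau$ of the opponent, let
\[
G_T(s,\sigma,\tau)=\mathbb{E}_{s,\sigma,\tau}\sum_{t=1}^{T}g(s_t,a_t,b_t).
\]
We write $G_T(\mu,\sigma,\tau)$ when the initial state is drawn from $\mu\in\Delta(S)$.

We use two classical results. First, the values $V_T(s)=\max_\sigma\min_\tau G_T(s,\sigma,\tau)$ satisfy
\[
V_{T+1}(s)=\max_x\min_b\,[\,g(s,x,b)+PV_T(s,x,b)\,],
\]
and $V_T/T$ converges to a function $v$, the \emph{value} (Shapley, 1953; Bewley and Kohlberg, 1976). Dividing the recursion by $T$ gives
\begin{equation}\label{value}
v(s)=\max_x\min_b Pv(s,x,b).
\end{equation}
Second, in a finite Markov decision problem the optimal expected $T$-period total from a state $z$ is $T\gamma(z)+O(1)$, where $\gamma(z)$ is the long-run average payoff of some stationary policy (Blackwell, 1962; Brown, 1965). We call this \emph{Brown's bound}.

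A \emph{benchmark} $w:S\to\mathbb{R}$ is either the zero function or the value $v$.

\begin{defin}[Pump-proof]
A strategy $\sigma$ is \emph{pump-proof} for the benchmark $w$ if there is a constant $C$ such that $G_T(s,\sigma,\tau)\geq Tw(s)-C$ for all $s$, $\tau$ and $T$.
\end{defin}

The two-sided notion is that of Ueda (2026, Definition 1).

\begin{defin}[Autocratic]
A strategy $\sigma$ is \emph{autocratic} if there is a constant $C$ such that $|G_T(s,\sigma,\tau)|\leq C$ for all $s$, $\tau$ and $T$.
\end{defin}

\section{A Necessary and Sufficient Condition for Bounded Losses}\label{pump}

Fix a benchmark $w$. The mixed actions that do not let it fall in expectation are
\[
X(s)=\{x\in\Delta(A):Pw(s,x,b)\geq w(s)\text{ for all }b\}.
\]
This set is compact. It equals $\Delta(A)$ if $w=0$, and it is nonempty by~(\ref{value}) if $w=v$.

\begin{defin}[Potential]
A function $h:S\to\mathbb{R}$ is a \emph{potential} for $g$ if there are $x_s\in X(s)$, said to \emph{support} it, such that
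\begin{equation}\label{potential}
g(s,x_s,b)+Ph(s,x_s,b)\geq w(s)+h(s)\qquad\text{for all }s,b.
\end{equation}
\end{defin}

The opponent's counterpart of a potential is a set of states in which he can keep the play while the player's position deteriorates. The deterioration may show only in a tie-breaking criterion. Call a vector \emph{lexicographically negative} if it is nonzero and its first nonzero entry is negative.

\begin{defin}[Trap]
A \emph{trap} is a nonempty set $N\subseteq S$ with functions $h_0,\dots,h_r:N\to\mathbb{R}$, $r\geq0$, such that for every $s\in N$ and $x\in X(s)$ there is a $b\in B$ with the following properties:
\begin{itemize}
\item[(i)] $q(N\mid s,x,b)=1$ and $Pw(s,x,b)=w(s)$;
\item[(ii)] the vector $(d_0,\dots,d_r)$ is lexicographically negative, where
\begin{align*}
d_0&=g(s,x,b)-w(s)+Ph_0(s,x,b)-h_0(s),\\
d_i&=Ph_i(s,x,b)-h_i(s)\qquad(1\leq i\leq r).
\end{align*}
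\end{itemize}
\end{defin}

By (i), the expressions in (ii) involve only states in $N$.

\begin{theo}\label{main}
For every finite stochastic game and either benchmark, the following are equivalent.
\begin{itemize}
\item[(a)] Some strategy is pump-proof.
\item[(b)] There is no trap.
\item[(c)] There is a potential for $g$.
\item[(d)] Some stationary strategy is pump-proof.
\end{itemize}
\end{theo}

The step from (c) to (d) is the usual telescoping argument. If the player uses $x_s$ in state $s$, then $\mathbb{E}\,w(s_t)\geq w(s_1)$ for all $t$. Summing~(\ref{potential}) gives $G_T\geq Tw(s_1)-(\max h-\min h)$. Clearly (d) implies (a). Lemma~\ref{alternative} below shows that (b) implies (c), and Lemma~\ref{extremal} shows that (a) implies (b).

We begin with two preparatory facts. The first adapts a discounting argument that is standard for monotone homogeneous maps (see Gaubert and Gunawardena, 2004, for their theory).

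\begin{lem}\label{operator}
Let $\Psi:\mathbb{R}^S\to\mathbb{R}^S$ be monotone, with $\Psi(h+c)=\Psi(h)+c$ for all constants $c$. Suppose that no $h$ satisfies $\Psi(h)\geq h$. Then for every $k>0$ there is an $H\in\mathbb{R}^S$ with $\min H=0$ such that $\Psi(H)(s)<H(s)$ whenever $H(s)\leq k$.
\end{lem}

\begin{pf}
The assumptions make $\Psi$ nonexpansive in the maximum norm. So for $0<\delta<1$ the map $f\mapsto\min\{0,\Psi(\delta f)\}$ is a contraction. Let $f_\delta\leq0$ be its fixed point. If $f_\delta$ stayed bounded along a sequence $\delta\to1$, a limit point $f$ would satisfy $f=\min\{0,\Psi(f)\}\leq\Psi(f)$, which is excluded. Hence we can choose $\delta$ with $\min(\delta f_\delta)<-k$.

Put $H=\delta f_\delta-\min(\delta f_\delta)$. If $H(s)\leq k$, then $f_\delta(s)<0$, and therefore
\[
\Psi(\delta f_\delta)(s)=f_\delta(s)<\delta f_\delta(s).
\]
Subtracting $\min(\delta f_\delta)$ from both sides proves the claim.
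\end{pf}

The second fact is the familiar lexicographic description of a limit of linear orders.

\begin{lem}\label{lex}
For every sequence $(z_k)$ in a Euclidean space $E$ there are a subsequence and vectors $e_1,\dots,e_r\in E$, $r\geq0$, with the following property. For each $y\in E$, the sign of $y\cdot z_k$ along the subsequence is eventually that of the first nonzero number among $y\cdot e_1,\dots,y\cdot e_r$, and is eventually zero if there is none.
\end{lem}

\begin{pf}
We use induction on $\dim E$. If $z_k=0$ infinitely often, as happens in dimension zero, take $r=0$. Otherwise pass to a subsequence with $z_k/\|z_k\|\to e_1$. Write $z_k=\alpha_ke_1+z_k'$ with $z_k'\perp e_1$. Then $\alpha_k>0$ eventually and $z_k'/\alpha_k\to0$. If $y\cdot e_1\neq0$, this number determines the eventual sign. If $y\cdot e_1=0$, then $y\cdot z_k=y\cdot z_k'$, and we apply the induction hypothesis to $(z_k')$ in $e_1^{\perp}$.
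\end{pf}

\begin{lem}\label{alternative}
If there is no potential for $g$, then there is a trap.
\end{lem}

\begin{pf}
For $k=1,2,\dots$ define
\[
\Psi_k(h)(s)=\max_{x\in X(s)}\min_b\big[\,g(s,x,b)+P(h+kw)(s,x,b)\,\big]-(k+1)w(s).
\]
If $\Psi_k(h)\geq h$, then $h+kw$ is a potential. Thus Lemma~\ref{operator} applies to $\Psi_k$ and the number $k$. Let $H_k\geq0$ be the function it provides.

Pass to a subsequence along which all $H_k$ vanish at the same state and $H_k(s)$ converges in $[0,\infty]$ for every $s$. Let $N$ be the set of states with a finite limit, and let $h_0:N\to\mathbb{R}$ be that limit. The set $N$ is nonempty. Apply Lemma~\ref{lex} to $z_k=H_k|_N-h_0$, pass to the resulting subsequence, and call the resulting vectors $h_1,\dots,h_r$.

Fix $s\in N$ and $x\in X(s)$. For large $k$ we have $H_k(s)\leq k$, so some $b$ satisfies
\begin{equation}\label{strict}
g(s,x,b)-w(s)+k\big(Pw(s,x,b)-w(s)\big)+PH_k(s,x,b)-H_k(s)<0.
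\end{equation}
As $B$ is finite, one $b$ does so for infinitely many $k$. We check that it has the required properties.

The terms $k(Pw(s,x,b)-w(s))$ and $PH_k(s,x,b)$ are nonnegative, and the other terms in~(\ref{strict}) are bounded. Both are therefore bounded along these $k$. Since $H_k\to\infty$ outside $N$, this gives (i).

Now let $y=q(\cdot\mid s,x,b)-\mathbf{1}_s\in\mathbb{R}^N$. Inequality~(\ref{strict}) becomes $d_0+y\cdot z_k<0$. Since $z_k\to0$, we get $d_0\leq0$. If $d_0=0$, then $y\cdot z_k<0$ infinitely often. By Lemma~\ref{lex}, the numbers $d_i=y\cdot h_i$ are then not all zero, and the first nonzero one is negative. This gives (ii).
\end{pf}

A trap does not promise the opponent any fixed gain per period, nor any gain at all in a given period. The next proof therefore does not add up losses. It selects a best possible strategy and shows that one period of play would produce a better one.

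\begin{lem}\label{extremal}
If there is a trap, then no strategy is pump-proof.
\end{lem}

\begin{pf}
Let $(N,h_0,\dots,h_r)$ be a trap, and suppose that a pump-proof strategy exists.

\emph{Step 1: An extremal pair.} For $\mu\in\Delta(N)$ and any strategy $\sigma$, put
\[
\varphi(\mu,\sigma)=\inf_{T\geq0}\,\inf_\tau\,\big[\,G_T(\mu,\sigma,\tau)-T\,\mu\cdot w\,\big]\in[-\infty,0].
\]
The set of strategies is a countable product of simplices and hence compact. For fixed $T$ and $\tau$, the bracket is a polynomial in $\mu$ and finitely many coordinates of $\sigma$. So $\varphi$ is upper semicontinuous. By assumption it is finite somewhere. Consider the vector
\[
F(\mu,\sigma)=\big(\varphi(\mu,\sigma)-\mu\cdot h_0,\ -\mu\cdot h_1,\ \dots,\ -\mu\cdot h_r\big).
\]
Its first entry attains a finite maximum on a nonempty compact set, and its other entries are continuous. Maximizing the entries one after another, we obtain a pair $(\mu,\sigma)$ that maximizes $F$ lexicographically. Let $x_s$ be the mixed action of $\sigma$ in the first period when the initial state is $s$.

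\emph{Step 2: If $\mu(s)>0$, then $x_s\in X(s)$.} There is nothing to prove if $w=0$, so let $w=v$. For each $s$ choose $b_s$ to minimize $Pv(s,x_s,b)$. The opponent can play $b_s$ first and then play optimally for $T-1$ periods. Hence
\[
T\,\mu\cdot v+\varphi(\mu,\sigma)\leq\sum_s\mu(s)\big[\,g(s,x_s,b_s)+PV_{T-1}(s,x_s,b_s)\,\big].
\]
Divide by $T$ and let $T\to\infty$. As $\varphi(\mu,\sigma)$ is finite,
\[
\mu\cdot v\leq\sum_s\mu(s)\min_bPv(s,x_s,b).
\]
By~(\ref{value}), each minimum is at most $v(s)$. So it equals $v(s)$ whenever $\mu(s)>0$.

\emph{Step 3: Moving forward one period.} For each $s$ with $\mu(s)>0$, let $b(s)$ be the action that the trap provides against $x_s$. Put
\[
\gamma=\sum_s\mu(s)\,g(s,x_s,b(s)),\qquad
\mu'=\sum_s\mu(s)\,q(\cdot\mid s,x_s,b(s)).
\]
By (i), $\mu'\in\Delta(N)$ and $\mu'\cdot w=\mu\cdot w$.

Define a strategy $\sigma'$ as follows. At an initial state $s'$ with $\mu'(s')>0$, the player privately draws a pair $(s,a)$ with probability
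\[
\frac{\mu(s)\,x_s(a)\,q(s'\mid s,a,b(s))}{\mu'(s')}.
\]
She then follows $\sigma$ as if the play had been preceded by the period $(s,a,b(s))$. At other initial states she plays arbitrarily. By Kuhn's theorem, this finite mixture of strategies is equivalent to a strategy in our sense.

Given any $\tau'$, let $\tau$ play $b(s)$ in the first period and then follow $\tau'$, ignoring that period. By construction,
\[
G_{T+1}(\mu,\sigma,\tau)=\gamma+G_T(\mu',\sigma',\tau').
\]
Subtract $(T+1)\,\mu\cdot w$ and take the infimum over $T$ and $\tau'$. This yields
\begin{equation}\label{shift}
\varphi(\mu,\sigma)\leq\gamma-\mu\cdot w+\varphi(\mu',\sigma').
\end{equation}

\emph{Step 4: The contradiction.} Let $\bar d$ be the average under $\mu$ of the vectors in (ii) belonging to $(s,x_s,b(s))$. Its entries are
\[
\bar d_0=\gamma-\mu\cdot w+(\mu'-\mu)\cdot h_0,\qquad
\bar d_i=(\mu'-\mu)\cdot h_i\quad(i\geq1).
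\]
As a convex combination of lexicographically negative vectors, $\bar d$ is lexicographically negative. By~(\ref{shift}), the first entry of $F(\mu',\sigma')-F(\mu,\sigma)$ is at least $-\bar d_0$. Its other entries are $-\bar d_1,\dots,-\bar d_r$. So $F(\mu',\sigma')$ is lexicographically larger than $F(\mu,\sigma)$, contrary to Step 1.
\end{pf}

This completes the proof of Theorem~\ref{main}.

Call $\sigma$ \emph{optimal} if $\liminf_TG_T(s,\sigma,\tau)/T\geq v(s)$ for all $s$ and $\tau$. Stationary optimal strategies are known to be described by systems of inequalities like~(\ref{potential}) (Filar, Schultz, Thuijsman, and Vrieze, 1991). The theorem shows that their existence is also determined by how fast arbitrary strategies can approach the value.

\begin{cor}\label{optimal}
The player has a stationary optimal strategy if and only if there are a strategy $\sigma$ and a constant $C$ such that
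\[
\frac1T\,G_T(s,\sigma,\tau)\geq v(s)-\frac CT\qquad\text{for all }s,\ \tau\text{ and }T\geq1.
\]
\end{cor}

\begin{pf}
If such a $\sigma$ exists, Theorem~\ref{main} with $w=v$ gives a stationary pump-proof strategy, which is optimal. Conversely, against a stationary optimal strategy the opponent faces a finite Markov decision problem in which every policy has long-run average at least $v$. Brown's bound gives the inequality.
\end{pf}

We can now verify the claims made about the game in the introduction.

\begin{ex}[A slow money pump]\label{slow}\normalfont
Let $S=\{0,1\}$ and $A=B=\{0,1,2\}$. State $0$ is described by~(\ref{matrix}): the payoff is $-1$ if $a=b$ and $0$ otherwise, and play moves to state $1$ exactly when $a=b+1$. State $1$ is absorbing and has payoff $a-1$.

Let $x^m$ be the mixed action proportional to $(1,1/m,1/m^2)$. Suppose that play starts in state $0$, that the player uses some $x^m$ in each period spent there, and that she takes payoff $1$ after absorption. Then $G_T$ is the expected sum, over the periods $n\leq T$ spent in state $0$, of
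\[
y_n=\begin{cases}
x^m(b_n)\left(\dfrac{T-n}{m}-1\right)&\text{if }b_n\in\{0,1\},\\[2ex]
-x^m(2)&\text{if }b_n=2.
\end{cases}
\]

\emph{Each horizon separately can be controlled.} Take $m=\max\{T-n,1\}$. Then $-(T-n)^{-2}\leq y_n\leq0$ for $n<T$, and $-1\leq y_T\leq0$. So $-3\leq G_T\leq0$ against every opponent. Since column $2$ holds the player to at most $0$, we have $v(0)=0$. Clearly $v(1)=1$.

\emph{No strategy is pump-proof.} Take $N=\{0\}$, $r=0$ and $h_0=0$. Against $x$, let $b$ be the largest action in the support of $x$. Play stays in state $0$ and the payoff is $-x(b)<0$. This is a trap for both benchmarks. In particular, no strategy is autocratic and no stationary strategy is optimal.

\emph{One strategy loses only $O(\log\log T)$.} Divide the periods in state $0$ into runs, each ending with a period in which $b=0$. In the $t$-th period of a run use $m=\lceil t^{2/3}\rceil$. Within a run, the periods with $b=2$ cost at most $\sum_tt^{-4/3}<4$.

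Call a completed run \emph{early} if $T-n\geq13m$ in its last period. That period then contributes at least $4$, since $x^m(0)\geq1/3$, and the periods with $b=1$ contribute at least $0$. So an early run has a nonnegative total.

Any other run has total at least $-6$. Indeed, its period with $b=0$, if there is one, costs at most $1$. A period with $b=1$ has a cost only if $T-n<m$. If this first happens with $m=m^*$, then it happens at most $m^*$ times in the run, at a cost of at most $1/m^*$ each.

Finally, let $R$ and $R'$ be the numbers of periods remaining before and after a completed run that is not early. Then $R'<26R^{2/3}$, that is, $R'/26^3<(R/26^3)^{2/3}$. After $O(\log\log T)$ such runs at most $2\cdot26^3$ periods remain. Hence $G_T\geq-O(\log\log T)$ uniformly in $\tau$. The error $C/T$ in Corollary~\ref{optimal} thus cannot be relaxed to $O(\log\log T/T)$.
\end{ex}

\section{A Necessary and Sufficient Condition for Autocratic Strategies}\label{control}

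From here on the benchmark is $w=0$.

A \emph{finite automaton} has finitely many modes. Its initial mode is determined by the initial state, and its mixed action by the current state and mode. Its next mode is drawn from a distribution that depends on the current state, mode and actions and on the next state. We allow the opponent to observe the mode. Every strategy that looks back a fixed number of periods is of this form.

\begin{theo}\label{autocratic}
For every finite stochastic game, the following are equivalent.
\begin{itemize}
\item[(a)] There is an autocratic strategy.
\item[(b)] Both $g$ and $-g$ have a potential.
\item[(c)] Some automaton with two modes is autocratic.
\item[(d)] Some finite automaton $\sigma$ satisfies $G_T(s,\sigma,\tau)/T\to0$ for all $s$ and $\tau$.
\end{itemize}
\end{theo}

The construction in the proof follows the two-point strategies of Dimou and McAvoy (2025) and the finite-state strategies of Ueda (2026). Its telescoping identity goes back to Press and Dyson (2012) and Akin (2016). The new part is the necessity of (b).\medskip

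\begin{pf}
An autocratic strategy is pump-proof for $g$ and for $-g$. So (a) implies (b) by Theorem~\ref{main}.

Assume (b). Then there are functions $h^+,h^-$ and mixed actions $x^+_s,x^-_s$ such that, for all $s$ and $b$,
\begin{align*}
e^+(s,b)&:=g(s,x^+_s,b)+Ph^+(s,x^+_s,b)-h^+(s)\geq0,\\
e^-(s,b)&:=h^-(s)-g(s,x^-_s,b)-Ph^-(s,x^-_s,b)\geq0.
\end{align*}
Adding a constant to $h^+$ changes neither quantity. So we may assume that every value of $D=h^+-h^-$ exceeds every value of $e^+$ and $e^-$.

The automaton has modes $+$ and $-$ and starts in mode $+$. In state $s$ and mode $m$ it plays $x^m_s$. After seeing $b$, it switches mode with probability
\[
\frac{e^m(s,b)}{PD(s,x^m_s,b)}\in[0,1],
\]
independently of its realized action and of the next state. The expected effect of switching cancels the slack $e^m(s,b)$ exactly. That is, given the past and $b_t$,
\[
\mathbb{E}\big[\,g(s_t,a_t,b_t)+h^{m_{t+1}}(s_{t+1})\,\big]=h^{m_t}(s_t).
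\]
Hence $G_T=h^+(s_1)-\mathbb{E}\,h^{m_{T+1}}(s_{T+1})$, which is bounded. This proves (c).

Clearly (c) implies (d). Under (d), the opponent faces a finite Markov decision problem on pairs of states and modes. From each initial pair, all his policies have long-run average zero. Brown's bound, applied to $g$ and to $-g$, gives (a).
\end{pf}

Condition (b) is a finite system of quadratic inequalities in the potentials and their supporting actions. For rational data, the existence of an autocratic strategy is therefore decidable. In the next examples the condition can be read off directly. We write $\val$ for the mixed value of a matrix game.

\begin{ex}[Periodic games]\label{periodic}\normalfont
Suppose that the states follow one another in a fixed cycle, and let $g_s$ be the payoff matrix in state $s$. A potential is a solution of $\val(g_s)+h(s+1)\geq h(s)$ for all $s$. Summing around the cycle shows that this requires $\sum_s\val(g_s)\geq0$. Conversely, under that condition the negated partial sums of the numbers $\val(g_s)$ are a solution. So an autocratic strategy exists if and only if
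\[
\sum_s\val(g_s)\geq0\qquad\text{and}\qquad\sum_s\val(-g_s)\geq0.
\]
\end{ex}

\begin{ex}[Alternating roles]\label{roles}\normalfont
Let two players exchange roles in every period, as in the periodic prisoner's dilemma of McAvoy et al.\ (2025), and let $g=u_1-u_2$. The two payoff matrices have the form $M$ and $-M^{\top}$. Since $\val(-M^{\top})=-\val(M)$ for every matrix $M$, both sums in Example~\ref{periodic} are zero. Equal payoffs can therefore always be enforced with two modes. With pure strategies this is possible only if $M$ and $-M$ have pure saddle points (Ueda, 2026, Proposition~1).
\end{ex}

\section{A Necessary and Sufficient Condition for Zero-Determinant Strategies}\label{zd}

A \emph{memory-one} strategy plays $a'$ in state $s'$ with a probability $\pi(a'\mid s',s,a,b)$ that depends on the previous state and actions. The following definition is that of McAvoy et al.\ (2025), as stated by Nakamura and Ueda (2026, Definition~1). We reverse the sign of their coefficients and do not exclude $g=0$.

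\begin{defin}[Zero-determinant]
A memory-one strategy $\pi$ is \emph{zero-determinant} for $g$ if there is a function $c:S\times A\to\mathbb{R}$ such that, for all $s,a,b$,
\begin{equation}\label{pd}
c(s,a)=g(s,a,b)+\sum_{s',a'}q(s'\mid s,a,b)\,\pi(a'\mid s',s,a,b)\,c(s',a').
\end{equation}
\end{defin}

Such a strategy has no internal mode. It must store the bit used in Theorem~\ref{autocratic} in its own last action, and this turns out to be the only additional restriction.

\begin{theo}\label{zdtheorem}
A zero-determinant strategy for $g$ exists if and only if $g$ and $-g$ have potentials supported by pure actions $a^+_s$ and $a^-_s$, respectively, with $a^+_s\neq a^-_s$ in every state $s$.
\end{theo}

\begin{pf}
The condition says that there are functions $u,l:S\to\mathbb{R}$ and actions $a^+_s\neq a^-_s$ such that, for all $s$ and $b$,
\begin{equation}\label{pure}
\begin{aligned}
u(s)&\leq g(s,a^+_s,b)+Pu(s,a^+_s,b),\\
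l(s)&\geq g(s,a^-_s,b)+Pl(s,a^-_s,b).
\end{aligned}
\end{equation}

``$\Rightarrow$'': Put $u(s)=\max_ac(s,a)$ and $l(s)=\min_ac(s,a)$. Equation~(\ref{pd}) implies
\begin{equation}\label{sandwich}
g(s,a,b)+Pl(s,a,b)\leq c(s,a)\leq g(s,a,b)+Pu(s,a,b)
\end{equation}
for all $s,a,b$. Let $a^+_s$ maximize and $a^-_s$ minimize $c(s,\cdot)$. These actions differ unless $c(s,\cdot)$ is constant, in which case we choose any two distinct actions. Then~(\ref{sandwich}) gives~(\ref{pure}).

``$\Leftarrow$'': Adding a constant $K$ to $u$ preserves~(\ref{pure}). After doing so, set $c(s,a^+_s)=u(s)$ and $c(s,a^-_s)=l(s)$, and let $c(s,a)=(u(s)+l(s))/2$ for all other actions. In~(\ref{sandwich}), the upper bound for $a^+_s$ and the lower bound for $a^-_s$ hold by~(\ref{pure}). The slack in every other inequality grows by $K$ or $K/2$. So for large $K$ all of~(\ref{sandwich}) holds, and $u>l$. Consequently
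\[
\theta(s,a,b)=\frac{c(s,a)-g(s,a,b)-Pl(s,a,b)}{P(u-l)(s,a,b)}\in[0,1].
\]
After $(s,a,b)$, let $\pi$ play $a^+_{s'}$ in state $s'$ with probability $\theta(s,a,b)$, and $a^-_{s'}$ otherwise. Then~(\ref{pd}) holds.
\end{pf}

With one state this is the criterion of Ueda (2022). For periodic games, summing around the cycle as in Example~\ref{periodic} gives the following.

\begin{cor}\label{periodiczd}
A periodic game has a zero-determinant strategy for $g$ if and only if there are actions $a^+_s\neq a^-_s$ with
\[
\sum_s\min_bg(s,a^+_s,b)\ \geq\ 0\ \geq\ \sum_s\max_bg(s,a^-_s,b).
\]
\end{cor}

Nakamura and Ueda (2026, Theorem~2) treat the case of two states, two actions and alternating roles. Unless $\mathrm{P}=\mathrm{NP}$, the search over actions in our condition cannot be replaced by an efficient test.

\begin{prop}\label{np}
For games with rational data, deciding whether a zero-determinant strategy for $g$ exists is NP-complete. This holds even for periodic games with two actions per player in which an autocratic strategy exists.
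\end{prop}

\begin{pf}
Once the actions $a^\pm_s$ are given, (\ref{pure}) is a system of linear inequalities. So the problem is in NP.

For hardness we use the NP-complete problem \textsc{Partition} (Karp, 1972): given positive integers $z_1,\dots,z_n$ with sum $Z$, is there a subset with sum $Z/2$? Take a cycle of states $0,1,\dots,n$, let $A=B=\{0,1\}$, and put
\[
g(0,a,b)=(2a-1)Z/2,\qquad g(i,a,b)=a\,(2b-1)\,z_i\quad(i\geq1).
\]
Distinct actions satisfy $a^-_s=1-a^+_s$. The first inequality in Corollary~\ref{periodiczd} forces $a^+_0=1$. With $I=\{i\geq1:a^+_i=1\}$, the two inequalities then read
\[
\sum_{i\in I}z_i\leq Z/2\qquad\text{and}\qquad\sum_{i\notin I}z_i\leq Z/2.
\]
They can be met exactly when the partition exists. An autocratic strategy always exists, since both sums in Example~\ref{periodic} equal $Z/2$.
\end{pf}

\section{Summary and Discussion}\label{discussion}

Table~\ref{summary} lists the characterizations. None of them requires ergodicity, deterministic transitions or perfect information. Whatever unlimited memory can enforce with bounded error, one bit can enforce. If that bit has to be stored in the player's own last action, fewer relations can be enforced, and recognizing them is NP-complete.

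\begin{table}[h!]
\caption{Existence conditions}\label{summary}
\begin{center}\footnotesize
\begin{tabular}{lll}\hline\hline
\textbf{Strategy} & \textbf{Exists if and only if} & \textbf{Reference}\\ \hline
Pump-proof & $g$ has a potential (there is no trap) & Thm.~\ref{main}\\[1ex]
Stationary optimal & the value is guaranteed with error $O(1/T)$ & Cor.~\ref{optimal}\\[1ex]
Autocratic & $g$ and $-g$ have potentials & Thm.~\ref{autocratic}\\[1ex]
Zero-determinant & $g$ and $-g$ have potentials supported by & Thm.~\ref{zdtheorem}\\
 & pure actions that differ in every state & \\ \hline
\end{tabular}
\end{center}
\end{table}

Like the definitions we took from the literature, our results concern strategies that work from every initial state. Theorem~\ref{main} depends on this. In the Big Match, history-dependent strategies guarantee almost $1/2$ per period from the nonabsorbing state over all long horizons, while stationary strategies guarantee only $0$ (Blackwell and Ferguson, 1968). After $1/4$ is subtracted from all payoffs, losses from that one state can be kept bounded, but not by a stationary strategy. We do not characterize control from a single prescribed state.

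The proof of Lemma~\ref{extremal} also gives no rate. It shows that a trap makes the loss of every strategy unbounded, and Example~\ref{slow} shows that the loss may be as small as $O(\log\log T)$. How slowly it can grow in a game of a given size remains open.

\section*{References}

\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}\small

\item Akin, E. (2016). The iterated prisoner's dilemma: good strategies and their dynamics. In I. Assani (ed.), \emph{Ergodic Theory: Advances in Dynamical Systems}, De Gruyter, 77--107.

\item Bewley, T. and E. Kohlberg (1976). The asymptotic theory of stochastic games. \emph{Mathematics of Operations Research} 1, 197--208.

\item Blackwell, D. (1962). Discrete dynamic programming. \emph{Annals of Mathematical Statistics} 33, 719--726.

\item Blackwell, D. and T. S. Ferguson (1968). The Big Match. \emph{Annals of Mathematical Statistics} 39, 159--163.

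\item Brown, B. W. (1965). On the iterative method of dynamic programming on a finite space discrete time Markov process. \emph{Annals of Mathematical Statistics} 36, 1279--1285.

\item Dimou, N. and A. McAvoy (2025). Expectation-enforcing strategies for repeated games. arXiv:2511.19828.

\item Duersch, P., J. Oechssler, and B. C. Schipper (2012). Unbeatable imitation. \emph{Games and Economic Behavior} 76, 88--96.

\item Filar, J. A., T. A. Schultz, F. Thuijsman, and O. J. Vrieze (1991). Nonlinear programming and stationary equilibria in stochastic games. \emph{Mathematical Programming} 50, 227--237.

\item Flesch, J., F. Thuijsman, and O. J. Vrieze (1998). Simplifying optimal strategies in stochastic games. \emph{SIAM Journal on Control and Optimization} 36, 1331--1347.

\item Gaubert, S. and J. Gunawardena (2004). The Perron--Frobenius theorem for homogeneous, monotone functions. \emph{Transactions of the American Mathematical Society} 356, 4931--4950.

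\item Karp, R. M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, Plenum, 85--103.

\item McAvoy, A., U. Madhushani Sehwag, C. Hilbe, K. Chatterjee, W. Barfuss, Q. Su, N. E. Leonard, and J. B. Plotkin (2025). Unilateral incentive alignment in two-agent stochastic games. \emph{Proceedings of the National Academy of Sciences} 122, e2319927121.

\item Milman, E. (2006). Approachable sets of vector payoffs in stochastic games. \emph{Games and Economic Behavior} 56, 135--147.

\item Nakamura, K. and M. Ueda (2026). On the existence of fair zero-determinant strategies in the periodic prisoner's dilemma game. arXiv:2603.19641.

\item Press, W. H. and F. J. Dyson (2012). Iterated prisoner's dilemma contains strategies that dominate any evolutionary opponent. \emph{Proceedings of the National Academy of Sciences} 109, 10409--10413.

\item Shapley, L. S. (1953). Stochastic games. \emph{Proceedings of the National Academy of Sciences} 39, 1095--1100.

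\item Ueda, M. (2022). Necessary and sufficient condition for the existence of zero-determinant strategies in repeated games. \emph{Journal of the Physical Society of Japan} 91, 084801.

\item Ueda, M. (2026). Feedback autocratic strategies in stochastic games. arXiv:2610.36683.

\end{list}

\end{document}
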